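# Twists of restricted enveloping algebras and symplectic Lie algebras in prime characteristic

Claude

*Autonomous unpublished manuscript*

## Introduction

Our aim is to classify the Drinfeld twists of the restricted enveloping algebra $U_0(\mathfrak g)$, where $\mathfrak g$ is any finite dimensional $p$-Lie algebra over an algebraically closed field of characteristic $p>3$. Each twist makes $U_0(\mathfrak g)$ into a triangular Hopf algebra. Skryabin [16] obtained such Hopf algebras, with triangular structures of maximal rank, from the simple reduced enveloping algebras of Frobenius Lie algebras. Gelaki [8] proved that every twist comes from a central simple Galois algebra for a $p$-subalgebra of $\mathfrak g$. This left open what these Galois algebras are and what can be said about a Lie algebra that has one.

There are two models for an answer. In characteristic 0, Drinfeld [6] related twists to skew solutions of the classical Yang–Baxter equation, that is, to symplectic subalgebras. For finite groups, twists come from subgroups of central type [11], [7], and these are solvable by a theorem of Howlett and Isaacs [9]. Solvability fails for $p$-Lie algebras [8, Example 6.15]. We prove a substitute for it and deduce a modular version of Drinfeld's classification.

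The structural result is Theorem 4.3: *a nonzero $p$-Lie algebra which has a central simple Galois algebra, or a restricted symplectic form, has a nonzero abelian ideal.* In particular, no semisimple $p$-Lie algebra is Frobenius or carries a twist of maximal rank. The $p$-structure is essential, since there exist simple symplectic Lie algebras in characteristic $p$. The proof uses the classification of simple Lie algebras, including the nonrestricted and nongraded ones, and occupies sections 2–4.

With this theorem available, a Galois algebra can always be reduced to one for a smaller Lie algebra. In section 5 we run the reduction simultaneously for Galois algebras and for symplectic forms, and find that both are governed by the same data. The outcome is Theorem 6.2: *the gauge classes of twists of $U_0(\mathfrak g)$ and the restricted skew solutions of the classical Yang–Baxter equation in $\mathfrak g$ fall into canonically corresponding families, and corresponding families are affine spaces of equal dimension.* Every Galois algebra in question is constructed explicitly. Its simple module is induced from a one-dimensional module of a solvable Lagrangian subalgebra (Corollary 5.4).

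The two reduction steps are not new. Induction from the stabilizer of a character of an abelian ideal goes back to Weisfeiler and Kac [20], and the other step uses the Weil representation. Shi [15] has recently combined them to describe all simple modules when $\dim\mathfrak g<p$. For symplectic reduction see [2], and [5] in the restricted case. What is new is that in our problem the reduction never gets stuck, whatever the dimension.

We also obtain that $\mathfrak g$ is Frobenius as soon as one of its reduced enveloping algebras is simple. This was asked in [16], and two cases were treated in [17]. Characteristics 2 and 3, and group schemes of height greater than one, are not covered here.

## 1. Galois algebras and central extensions

The ground field $k$ is algebraically closed of characteristic $p>3$, and all Lie algebras are finite dimensional. Our reference for $p$-Lie algebras is [19]. For a Lie algebra $\mathfrak h$ and $\xi\in\mathfrak h^*$, put $\beta_\xi(x,y)=\xi([x,y])$ and let $\mathfrak z(\xi)$ be the radical of $\beta_\xi$. Reduced enveloping algebras are denoted by $U_\chi(\mathfrak h)$.

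Let $\mathfrak g$ be a $p$-Lie algebra acting restrictedly by derivations on an associative algebra $A$. As in [16], $A$ is *$\mathfrak g$-Galois* if the canonical map $A\#U_0(\mathfrak g)\to\operatorname{End}A$ is bijective.

A 2-cocycle $\beta:\mathfrak g\times\mathfrak g\to k$ is *restricted* if
$$\beta(x^{[p]},y)=\beta\bigl(x,(\operatorname{ad}x)^{p-1}y\bigr)\qquad\text{for all }x,y\in\mathfrak g.$$
This means that the $p$-map lifts to the central extension of $\mathfrak g$ defined by $\beta$. Coboundaries are restricted. A *restricted symplectic form* is a nondegenerate restricted cocycle, and $\mathfrak g$ is *Frobenius* if some coboundary is nondegenerate.

A *marked algebra* is a restrictable Lie algebra $\mathfrak h$ with a chosen nonzero central element $c$. We associate two sets with it:

* $\Xi(\mathfrak h)$ consists of all $\xi\in\mathfrak h^*$ with $\xi(c)=1$ and $\mathfrak z(\xi)=kc$;
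* $\mathcal V(\mathfrak h)$ consists of the isomorphism classes of simple $\mathfrak h$-modules $V$ on which $c$ acts as 1 and for which $(\dim V)^2=p^{\dim\mathfrak h-1}$.

**Lemma 1.1.** *If $\mathfrak h$ is restrictable with center $\mathfrak c$, then $(\dim V)^2\le p^{\dim\mathfrak h/\mathfrak c}$ for every simple module $V$. A marked algebra for which $\Xi(\mathfrak h)$ or $\mathcal V(\mathfrak h)$ is nonempty has center $kc$.*

*Proof.* The center and all elements $y^p-y^{[p]}$ act as scalars. So $\operatorname{End}V$ is spanned by the ordered monomials, with exponents less than $p$, in a basis of a complement to $\mathfrak c$. The second assertion follows, since also $\mathfrak c\subset\mathfrak z(\xi)$ for all $\xi$. ∎

When the center is $kc$, a change of the $p$-map adds one and the same linear function to the $p$-characters of all simple modules on which $c$ acts as 1.

Put $X=(\mathfrak g/[\mathfrak g,\mathfrak g])^*$. If $\mathfrak h$ is a central extension of $\mathfrak g$ by $kc$, then $\delta\in X$ acts on $\Xi(\mathfrak h)$ by addition. It acts on $\mathcal V(\mathfrak h)$ by tensoring with the one-dimensional module $k_\delta$.

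**Lemma 1.2.** *Every central simple $\mathfrak g$-Galois algebra determines a class $\kappa\in H^2(\mathfrak g,k)$ of restricted cocycles. Fix such a class, and let $\mathfrak h$ be the corresponding extension. Then:*

(i) *the symplectic forms in $\kappa$ correspond bijectively to $\Xi(\mathfrak h)/X$;*

(ii) *the isomorphism classes of central simple $\mathfrak g$-Galois algebras with class $\kappa$ correspond bijectively to $\mathcal V(\mathfrak h)/X$, by $V\mapsto\operatorname{End}V$.*

*Proof.* The cocycles in $\kappa$ are the forms $\beta_\xi$ with $\xi(c)=1$, and $\beta_\xi=\beta_\eta$ if and only if $\xi-\eta\in X$. This gives (i).

Let $\mathfrak g$ act on $A=\operatorname{End}V$. The pairs $(x,a)\in\mathfrak g\times A$ such that $x$ acts as $\operatorname{ad}a$ form a central extension $\mathfrak h$ of $\mathfrak g$. It has the $p$-map $(x,a)\mapsto(x^{[p]},a^p)$ and acts on $V$. Let $A_1\subset A$ be the image of $U(\mathfrak h)$. The image of $A\#U_0(\mathfrak g)$ in $\operatorname{End}A\cong A\otimes A^{\rm op}$ is $A\otimes A_1^{\rm op}$. Hence $A$ is Galois exactly when $V$ is simple and $\dim A=p^{\dim\mathfrak g}$.

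Conversely, any $V\in\mathcal V(\mathfrak h)$ gives a restricted action of $\mathfrak g$ on $\operatorname{End}V$, because the elements $y^p-y^{[p]}$ act as scalars. An equivariant isomorphism $\operatorname{End}V\cong\operatorname{End}V'$ comes from a linear bijection which intertwines the actions of $\mathfrak h$ up to scalars, and these scalars form an element of $X$. ∎

## 2. Toral elements for simple Lie algebras

Let $L$ be a simple Lie algebra and $L_p$ its $p$-envelope in $\operatorname{Der}L$.

**Theorem 2.1.** *There exist $0\ne t\in L_p$ with $t^p=t$ and $\nu\in L^*$ such that $\nu(tL)=0$ and $\beta_\nu$ is nondegenerate on $tL$.*

We call the eigenvalues of $t$, which lie in $\mathbb F_p$, *weights*. If $\nu$ is $t$-invariant, then $\beta_\nu$ pairs weight $j$ with weight $-j$. The nondegeneracy in the theorem therefore says that $\mathfrak z(\nu)$ contains no nonzero vector of nonzero weight.

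By the classification theorem [13], [14], $L$ is classical, a Melikian algebra, or of Cartan type $W$, $S$, $H$ or $K$. We use the description of these algebras in [13, §3] and [18, Ch. 4, 6].

**Lemma 2.2.** *Theorem 2.1 holds for the classical algebras, the Melikian algebras and $W(1;n)$.*

*Proof.* In the classical case take a function $\nu$ which vanishes on all root vectors and on none of the elements $[e_\alpha,e_{-\alpha}]$. Take $t=h_\alpha$ for some root $\alpha$.

In the other two cases we find $\nu$ and a non-nilpotent $y\in L$ such that $\mathfrak z(\nu)$ is the centralizer of $y$. Then any nonzero toral element $t$ in the $p$-algebra generated by $\operatorname{ad}y$ fixes $\nu$ and kills $\mathfrak z(\nu)$, as required.

A Melikian algebra has a nondegenerate invariant form $b$ [14, Prop. 6.1]. Take any non-nilpotent $y$ and $\nu=b(y,\cdot)$.

For $W(1;n)$ take $y=(1+x)\partial$ and $\nu(fy)=\int f/(1+x)$, where $\int$ is the coefficient of the highest monomial. Since $\int\partial f=0$ for all $f$, we get $\beta_\nu(fy,gy)=2\int f\,\partial g$. So $\mathfrak z(\nu)=ky$, which is the centralizer of $y$. ∎

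From now on let $\mathcal O=\mathcal O(r;\underline n)$ be a divided power algebra with $r\ge2$, and let $W=W(r;\underline n)$. The pairing $\int fg$ on $\mathcal O$ is nondegenerate, and $\int Yf=-\int(\operatorname{div}Y)f$ for $Y\in W$. Write $r=2s$ or $r=2s+1$, put $z=x_r$ in the second case, and set
$$t=x_1\partial_1-x_2\partial_2,\qquad h=x_1x_2,\qquad \alpha_0=\sum_{i=1}^sx_{2i-1}\,dx_{2i}.$$
Both $h$ and $\alpha_0$ have weight 0, and $\alpha_0(t)=-h$.

A 1-form $\alpha$ of weight 0 defines the $t$-invariant function $\nu_\alpha(Y)=\int\alpha(Y)$ on $W$. Writing $Y\cdot\alpha$ for the Lie derivative, we have
$$\nu_\alpha([Y,Y'])=-\int\bigl(Y\cdot\alpha+(\operatorname{div}Y)\alpha\bigr)(Y').\tag{2.1}$$

For odd $r$ let $\theta=dz+\alpha_0$. A field $Y$ with $Y\cdot\theta\in\mathcal O\theta$ is determined by $f=\theta(Y)$, which may be arbitrary. It satisfies
$$Yx_{2i-1}=x_{2i-1}\partial_zf-\partial_{2i}f,\qquad Yx_{2i}=\partial_{2i-1}f.$$
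It follows that
$$Y\cdot\theta=(\partial_zf)\,\theta,\qquad \operatorname{div}Y=(s+1)\,\partial_zf,\qquad Yh=tf+h\,\partial_zf.\tag{2.2}$$
These fields form the contact algebra $K(r;\underline n)$. Indeed, the usual contact form becomes $\theta$ after a rescaling, a renumbering, and a substitution $z\mapsto z+\text{const}\cdot\sum x_{2i-1}x_{2i}$, which preserves $\mathcal O$.

**Lemma 2.3.** *Theorem 2.1 holds for $L=W$ and for $L=K(r;\underline n)^{(1)}$.*

*Proof.* Let $L=W$, and let $Y\in\mathfrak z(\nu_\alpha)$ have weight $j\ne0$. By (2.1),
$$Y\cdot\alpha+(\operatorname{div}Y)\alpha=0.\tag{2.3}$$

Suppose that $r$ is even. Take $\alpha=\alpha_0+\lambda\,dh$ with $\lambda\notin\mathbb F_p$. The form $\sigma=d\alpha$ is nondegenerate, and $\alpha=\iota_Z\sigma$ for
$$Z=\sum x_{2i-1}\partial_{2i-1}+\lambda t.$$
On functions of weight $j$, no eigenvalue of $Z$ lies in $\mathbb F_p$. With $f=\alpha(Y)$ and $g=\operatorname{div}Y$, equation (2.3) reads $\iota_Y\sigma+df+g\alpha=0$. Evaluating at $Z$ gives $Zf=f$, so $f=0$. Hence $Y=-gZ$. Taking the divergence gives $Zg=-(s+1)g$, so $g=0$ and $Y=0$.

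Suppose that $r$ is odd. Take $\alpha=(1+h)\theta$. Then (2.3) shows that $Y$ is a contact field, and (2.2) gives
$$tf=-\bigl((s+2)(1+h)+h\bigr)\partial_zf,\qquad f=\theta(Y).$$
The operator on the right is nilpotent, whereas $tf=jf$. So $f=0$ and $Y=0$.

Now let $L=K(r;\underline n)^{(1)}$. This is an ideal of $K(r;\underline n)$ containing $t$, so it contains all contact fields of nonzero weight. Take $\alpha=h\theta$. For contact fields $Y,Y'$ with $f=\theta(Y)$ and $f'=\theta(Y')$, formulas (2.1) and (2.2) give
$$\nu_\alpha([Y,Y'])=-\int\bigl(tf+(s+3)h\,\partial_zf\bigr)f'.$$
The operator $t+(s+3)h\,\partial_z$ is invertible on functions of weight $j\neq0$. ∎

**Lemma 2.4.** *Theorem 2.1 holds for all simple Hamiltonian algebras.*

*Proof.* The graded algebra $H=H(r;\underline n)^{(2)}$ is spanned by the fields
$$Y_f=\sum\bigl((\partial_{2i-1}f)\partial_{2i}-(\partial_{2i}f)\partial_{2i-1}\bigr)\qquad\text{with }\int f=0.$$
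It contains $t=-Y_h$. Put $\nu(Y_f)=\int hf$, which is well defined because $\int h=0$. Since $[Y_f,Y_{f'}]=Y_{Y_ff'}$ and $Y_fh=tf$, we have
$$\beta_\nu(Y_f,Y_{f'})=-\int(tf)f'.$$
This proves the assertion for $H$. Note that $\nu$ is supported in a single degree, say $d$.

An arbitrary simple Hamiltonian algebra $L$ has a filtration $L_{(i)}$ with $H\subset\operatorname{gr}L\subset H(r;\underline n)$. Choose $y\in L_{(0)}$ with symbol $t$, and let $\tilde t\in L_p$ be the semisimple part of $\operatorname{ad}y$. It preserves the filtration and induces $\operatorname{ad}t$ on $\operatorname{gr}L$, so it is toral. By semisimplicity there is a $\tilde t$-invariant $\tilde\nu\in L^*$ which vanishes on $L_{(d+1)}$ and induces $\nu$ on $H_d$.

Let $Y\in L_{(i)}\setminus L_{(i+1)}$ have nonzero weight. Its symbol lies in the ideal $H$ and pairs nontrivially with an element of $H_{d-i}$. If $Y'\in L_{(d-i)}$ lifts that element, then $\tilde\nu([Y,Y'])\ne0$. ∎

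**Lemma 2.5.** *Theorem 2.1 holds for all simple special algebras.*

*Proof.* Here $r\ge3$, and $L=\tilde L^{(1)}$, where $\tilde L\subset W$ is the annihilator of a volume form $u\,dx_1\wedge\dots\wedge dx_r$. By the known normal forms [18, §6.3], we may assume that $u$ is one of
$$1,\qquad 1-x^{(\tau)},\qquad \exp x_l^{(p^{n_l})},$$
where $x^{(\tau)}$ is the highest monomial. We number the variables so that $l\ge3$.

Put $\varphi=du/u$. This is a closed 1-form with coefficients in $\mathcal O$, of order at least $p-1$ in the standard filtration. The algebra $\tilde L$ is the kernel of $\delta(Y)=\operatorname{div}Y+\varphi(Y)$. The form $\varphi$ vanishes on $x_1\partial_2$, $x_2\partial_1$ and $t$. Therefore $t=[x_1\partial_2,x_2\partial_1]\in L$, the form $\varphi$ has weight 0, and $L$ contains all elements of $\tilde L$ of nonzero weight.

Let $d_\varphi=d-\varphi\wedge$. We have
$$\int f\,\delta(Y')=-\int(d_\varphi f)(Y'),\qquad Y\cdot\alpha-\varphi(Y)\alpha=\iota_Yd_\varphi\alpha+d_\varphi\bigl(\alpha(Y)\bigr).\tag{2.4}$$
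The first identity shows that the 1-forms orthogonal to $\tilde L$ are the forms $d_\varphi f$.

Let $\nu$ be the restriction of $\nu_\alpha$ to $L$, put $\sigma=d_\varphi\alpha$, and let $Y\in\mathfrak z(\nu)$ have weight $j\neq0$. By (2.1) and (2.4) there is $f\in\mathcal O$ of weight $j$ with
$$\iota_Y\sigma=d_\varphi f,\qquad\delta(Y)=0.\tag{2.5}$$
We choose $\alpha$ so that (2.5) forces $Y=0$.

Suppose that $r$ is even. Take $\alpha=\alpha_0+\frac12x_1^2x_2\,dx_2$. Then $\sigma$ is nondegenerate and equals $d\alpha_0+h\,dx_1\wedge dx_2$ up to terms of order at least $p$. If $f\neq0$ has order $m$, then, in the notation of Lemma 2.4,
$$Y=-Y_f+h\bigl((\partial_1f)\partial_2-(\partial_2f)\partial_1\bigr)$$
up to coefficients of order at least $m+3$. Hence $\delta(Y)\equiv tf=jf$ modulo terms of order at least $m+2$. This contradicts $\delta(Y)=0$. So $f=0$ and $Y=0$.

Suppose that $r$ is odd. The form $\sigma_1=d_\varphi\alpha_0$ is nondegenerate on the submodule $\ker dz$ of $W$. Its kernel is therefore generated by a field $w_1$ with $w_1z=1$. Take $\alpha=\alpha_0+\lambda h\,dz$ with $\lambda\in k$, and put $\gamma=d_\varphi h$. Then $\sigma=\sigma_1+\lambda\gamma\wedge dz$, and $\iota_t\sigma_1=\gamma$ by (2.4).

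For $w=w_1+\lambda t$ we get $\iota_w\sigma=\lambda\gamma(w)\,dz$. This form vanishes at $w$, while $wz=1$, so it is zero. Since $\sigma$ and $\sigma_1$ agree on $\ker dz$, the kernel of $\sigma$ is $\mathcal Ow$.

Choose $\lambda$ so that no element of $\mathbb F_p^\times\lambda$ is an eigenvalue of either of the operators $w_1-\varphi(w_1)$ and $w_1+\delta(w_1)$ on $\mathcal O$. Evaluating (2.5) at $w$ gives
$$\bigl(w_1-\varphi(w_1)+\lambda j\bigr)f=0,$$
so $f=0$. Thus $Y=aw$, where $a=Yz$ has weight $j$. Now $\delta(Y)=\bigl(w_1+\delta(w_1)+\lambda j\bigr)a$, and so $a=0$. ∎

This completes the proof of Theorem 2.1.

## 3. Generic stabilizers

The functions found in section 2 are very special. The next lemma transfers the conclusion to generic ones.

**Lemma 3.1.** *Let $t$ be a toral element of a $p$-Lie algebra $\mathfrak h$, and let $\mathfrak m=[t,\mathfrak h]$. Suppose that $\xi(\mathfrak m)=0$ and that $\beta_\xi$ is nondegenerate on $\mathfrak m$. Then for every $\eta$ in a dense open subset of $\mathfrak h^*$, the stabilizer $\mathfrak z(\eta)$ contains a toral element $u$ with $\dim[u,\mathfrak h]=\dim\mathfrak m$.*

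*Proof.* Write $\mathfrak h=\mathfrak l\oplus\mathfrak m$, where $\mathfrak l$ is the centralizer of $t$. The differential of $P(u)=u^{[p]}-u$ at $t$ is $(\operatorname{ad}t)^{p-1}-1$. It is $-1$ on $\mathfrak l$ and $0$ on $\mathfrak m$. So the equation $P(u)\in\mathfrak m$ defines, near $t$, a smooth irreducible variety $T$ whose tangent space at $t$ is $\mathfrak m$.

After shrinking $T$ we may assume that $\operatorname{ad}u$ is injective on $\mathfrak m$ for all $u\in T$. Since $[u,P(u)]=0$, it follows that $P=0$ on $T$. Thus $T$ consists of toral elements. The operators $(\operatorname{ad}u)^{p-1}$ with $u\in T$ are idempotent, so their rank is constant.

Consequently
$$\mathcal E=\{(u,\eta)\in T\times\mathfrak h^*\mid\eta([u,\mathfrak h])=0\}$$
is a vector bundle over $T$ of total dimension $\dim\mathfrak h$. A tangent vector to $\mathcal E$ at $(t,\xi)$ of the form $(y,0)$ satisfies $y\in\mathfrak m$ and $\xi([y,\mathfrak h])=0$, whence $y=0$. The projection $\mathcal E\to\mathfrak h^*$ is therefore étale at $(t,\xi)$, and so it is dominant. ∎

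**Theorem 3.2.** *Let $\mathfrak h$ be a $p$-Lie algebra with center $\mathfrak c$ such that $\mathfrak h/\mathfrak c$ is nonzero and semisimple. Then for generic $\eta\in\mathfrak h^*$ the stabilizer $\mathfrak z(\eta)$ contains a noncentral toral element.*

*Proof.* By Block's theorem [4], a minimal ideal of $\mathfrak h/\mathfrak c$ has the form $L\otimes B$, where $L$ is simple and $B$ is a truncated polynomial algebra, possibly $k$. Let $\mathfrak n\subset\mathfrak h$ be its preimage, and take $t$ and $\nu$ from Theorem 2.1.

Let $\mathfrak s\subset\mathfrak h$ be the $p$-subalgebra generated by the preimage of $L\otimes1$. Then $[\mathfrak s,\mathfrak h]\subset\mathfrak n$, and $\mathfrak s$ acts on $L\otimes B$ through a surjective homomorphism of $p$-Lie algebras $\mathfrak s\to L_p$. The semisimple part of a preimage of $t$ generates a torus which maps onto $kt$. As a torus is spanned by toral elements, $t$ has a toral preimage $\tilde t$.

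The space $\mathfrak m=[\tilde t,\mathfrak h]$ is the sum of the nonzero weight spaces of $\tilde t$. It lies in $\mathfrak n$ and projects isomorphically onto $tL\otimes B$. Let $\xi\in\mathfrak h^*$ be any extension of the function on $\mathfrak n$ induced by $\nu\otimes\int$. Then $\xi(\mathfrak m)=0$. On $\mathfrak m$, the form $\beta_\xi$ is the tensor product of $\beta_\nu|_{tL}$ and the form $\int bb'$ on $B$, both of which are nondegenerate. Now apply Lemma 3.1. ∎

## 4. Existence of abelian ideals

To apply Theorem 3.2 to Galois algebras we must first produce a symplectic form from a Galois algebra.

**Lemma 4.1.** *Let $x$ be an element of a $p$-Lie algebra $\mathfrak h$ with $x^{[p]}=0$. There is an $(\operatorname{ad}x)$-equivariant filtered linear bijection $\operatorname{Sym}\mathfrak h\to U(\mathfrak h)$ which induces the identity on the associated graded spaces.*

*Proof.* We work with modules over the Hopf algebra $k[x]/(x^p)$, for which free modules are both projective and injective. Let $J_n$ be the Jordan block with basis $y_1,\dots,y_n$, where $xy_i=y_{i+1}$ and $xy_n=0$. We claim that
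$$Q_n^d=\operatorname{Sym}^dJ_n\big/y_1^p\operatorname{Sym}^{d-p}J_n$$
is free for $d>p-n$. (For cyclic groups, compare [1].)

First let $n=p$. For $0<i<p$ the module $\Lambda^iJ_p$ is a summand of $J_p^{\otimes i}$, hence free, while $\Lambda^pJ_p=k$. So for $d>0$ the Koszul complex joins $\operatorname{Sym}^{d-p}J_p$ to $\operatorname{Sym}^dJ_p$ through $p-1$ free modules. Syzygies over $k[x]/(x^p)$ have period 2, so these two symmetric powers agree up to free summands.

It follows that $\operatorname{Sym}^dJ_p$ is free if $p\nmid d$, and is the sum of $k$ and a free module if $p\mid d$. In the second case the coefficient of $y_1^d$ is an invariant linear function. It splits off the trivial summand $ky_1^d$, and its kernel is free. Multiplication by $y_1^p$ is injective and respects these decompositions. Thus $Q_p^d$ is free for $d>0$.

The claim now follows by descending induction on $n$ from the exact sequences
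$$0\to Q_n^{d-1}\xrightarrow{\ y_n\ }Q_n^d\to Q_{n-1}^d\to0\qquad(n\ge2).$$

By the claim, $\operatorname{Sym}^dJ_n$ is the direct sum of a free module and $y_1^{pa}\operatorname{Sym}^bJ_n$, where $d=pa+b$ and $0\le b<p$. If $J_n\subset\mathfrak h$, then both summands lift equivariantly to $U(\mathfrak h)$. The first lifts by projectivity. For the second, apply symmetrization in degree $b$ and multiply by the central element $(y_1^p-y_1^{[p]})^a$. Finally, decompose $\mathfrak h$ into Jordan blocks and multiply the lifts in a fixed order. ∎

We use two results of Premet and Skryabin on an arbitrary $p$-Lie algebra $\mathfrak h$. Let $M$ be the maximal dimension of its simple modules.

* For $\chi$ in a dense open subset of $\mathfrak h^*$, all simple $U_\chi(\mathfrak h)$-modules have dimension $M$ [12, Prop. 4.2].
* If some $\mathfrak z(\xi)$ is a torus, then $M^2=p^\rho$, where $\rho$ is the maximal rank of the forms $\beta_\eta$ [12, Th. 4.4].

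**Proposition 4.2.** *If $\mathfrak h$ is a marked algebra and $\mathcal V(\mathfrak h)\ne\varnothing$, then $\Xi(\mathfrak h)\ne\varnothing$.*

*Proof.* Choose a $p$-map with $c^{[p]}=c$, and write $\dim\mathfrak h=2n+1$. By Lemma 1.1, $M=p^n$. The eigenvalues of $c$ split $U_\chi(\mathfrak h)$ into $p$ algebras of dimension $p^{2n}$. For generic $\chi$ each of them has a simple module of dimension $p^n$, so $U_\chi(\mathfrak h)$ is semisimple.

Let $Z$ be the $p$-center of $U(\mathfrak h)$ and $K$ its field of fractions. The generic fiber $D=K\otimes_ZU(\mathfrak h)$ is then a separable $K$-algebra. As in the proof of [16, Prop. 6.1], there is an isomorphism
$$D\#U_0(\mathfrak h)\cong D\otimes_KD^{\rm op},\qquad u\#1\mapsto u\otimes1,\quad 1\#y\mapsto y\otimes1-1\otimes y.$$
So $D$ is projective over $D\#U_0(\mathfrak h)$, and hence over $U_0(\mathfrak h)$ acting by the adjoint action. All its invariants therefore lie in $\Lambda\cdot D$, where $\Lambda$ is a nonzero left integral of $U_0(\mathfrak h)$. Applying this to 1 and clearing denominators, we find a nonzero element $\zeta\in Z\cap\Lambda\cdot U(\mathfrak h)$. Let $\bar\zeta\in\operatorname{Sym}\mathfrak h$ be its symbol.

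Suppose that $x\ne0$ and $x^{[p]}=0$. Since $x\Lambda=0$ and $U_0(\mathfrak h)$ is free over $k[x]/(x^p)$, we have $\Lambda\in xU_0(\mathfrak h)$. Hence $\zeta\in[x,U(\mathfrak h)]$. By Lemma 4.1, $\bar\zeta$ lies in the image of $\operatorname{ad}x$ on $\operatorname{Sym}\mathfrak h$. So $\bar\zeta(\xi)=0$ whenever $x\in\mathfrak z(\xi)$.

Now choose $\xi$ with $\bar\zeta(\xi)\ne0$. The $p$-subalgebra $\mathfrak z(\xi)$ has no nonzero element with $x^{[p]}=0$, so it is a torus [19, Ch. 2, §3]. The second result quoted above gives $\rho=2n$. Thus $\mathfrak z(\eta)=kc$ for generic $\eta$, and we can normalize $\eta(c)=1$. ∎

**Theorem 4.3.** *Let $\mathfrak h\ne kc$ be a marked algebra such that $\Xi(\mathfrak h)$ or $\mathcal V(\mathfrak h)$ is nonempty. Then $\mathfrak h/kc$ has a nonzero abelian ideal. In particular, so does every nonzero $p$-Lie algebra which has a restricted symplectic form or a central simple Galois algebra.*

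*Proof.* By Proposition 4.2, $\Xi(\mathfrak h)\neq\varnothing$ in either case. So the center of $\mathfrak h$ is $kc$, and $\mathfrak z(\eta)=kc$ for generic $\eta$. By Theorem 3.2, $\mathfrak h/kc$ is not semisimple. The last assertion follows from Lemma 1.2. ∎

## 5. Reduction data

Let $\mathfrak h$ be a marked algebra such that $\mathfrak h/kc$ has a nonzero solvable radical. Let $\mathfrak n\subset\mathfrak h$ be the preimage of the last nonzero term in the derived series of that radical, and let $\mathfrak i$ be defined as follows.

(A) If the center of $\mathfrak n$ is larger than $kc$, let $\mathfrak i$ be this center. It is an abelian ideal of $\mathfrak h$.

(H) If the center of $\mathfrak n$ is $kc$, let $\mathfrak i=\mathfrak n$. It is a Heisenberg ideal of $\mathfrak h$.

For $\nu\in\mathfrak i^*$ with $\nu(c)=1$ put
$$\mathfrak h_\nu=\{y\in\mathfrak h\mid\nu([y,\mathfrak i])=0\},\qquad \mathfrak h'=\mathfrak h_\nu/(\mathfrak h_\nu\cap\ker\nu).$$
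The stabilizer $\mathfrak h_\nu$ is a $p$-subalgebra for any $p$-map on $\mathfrak h$. So $\mathfrak h'$ is a marked algebra, and its dimension is less than that of $\mathfrak h$.

The codimension of $\mathfrak h_\nu$ is at most $\dim\mathfrak i-1$. We call $\nu$ *admissible* if equality holds. In case (H) every $\nu$ is admissible, $\mathfrak h=\mathfrak h_\nu\oplus\ker\nu$, and $\mathfrak h'=\mathfrak h_\nu$.

**Lemma 5.1.** *Let $\xi\in\mathfrak h^*$ satisfy $\xi(c)=1$. Put $\nu=\xi|_{\mathfrak i}$, and let $\xi'$ be the function induced on $\mathfrak h'$. Then $\xi\in\Xi(\mathfrak h)$ if and only if $\nu$ is admissible and $\xi'\in\Xi(\mathfrak h')$.*

*Proof.* The space $\mathfrak h_\nu$ is the orthogonal of $\mathfrak i$ for $\beta_\xi$. In case (H) the decomposition $\mathfrak h_\nu\oplus\ker\nu$ is orthogonal, and $\beta_\xi$ is nondegenerate on $\ker\nu$. In case (A), admissibility means that $\mathfrak i\cap\mathfrak z(\xi)=kc$, and the radical of $\beta_\xi$ on $\mathfrak h_\nu$ is $\mathfrak i+\mathfrak z(\xi)$. The assertion follows in both cases. ∎

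Fix a $p$-map on $\mathfrak h$. Let $V$ be a simple $\mathfrak h$-module on which $c$ acts as 1. For $y\in\mathfrak i$ we have $(\operatorname{ad}y)^3=0$, so $y^p$ is central in $U(\mathfrak h)$ and acts as a scalar $\nu_V(y)^p$. By Jacobson's formula $\nu_V$ is linear, and $\nu_V(c)=1$.

We construct $\mathfrak h$-modules from a simple $\mathfrak h'$-module $V'$ on which $c$ acts as 1. In case (A), choose any extension $\chi\in\mathfrak h^*$ of the $p$-character of $V'$ as an $\mathfrak h_\nu$-module, and put
$$V=U_\chi(\mathfrak h)\otimes_{U_\chi(\mathfrak h_\nu)}V'.\tag{5.1}$$

In case (H), let $\mathfrak v=\ker\nu$ have dimension $2d$. Consider the quotient of the Weyl algebra $U(\mathfrak i)/(c-1)$ by the elements $v^p$ with $v\in\mathfrak v$. It is a matrix algebra $\operatorname{End}F$, where $\dim F=p^d$. For $y\in\mathfrak h_\nu$ let $Q(y)$ be the symmetrized quadratic element of the Weyl algebra such that $[Q(y),v]=[y,v]$ for $v\in\mathfrak v$. The map $Q$ is a homomorphism of Lie algebras. Put
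$$V=F\otimes V',\tag{5.2}$$
where $v\in\mathfrak v$ acts as $v\otimes1$ and $y\in\mathfrak h_\nu$ acts as $Q(y)\otimes1+1\otimes y$.

**Lemma 5.2.** *Formulas (5.1) and (5.2) give, without repetition, all simple $\mathfrak h$-modules $V$ on which $c$ acts as 1 and for which $\nu_V=\nu$. Such a module belongs to $\mathcal V(\mathfrak h)$ if and only if $\nu$ is admissible and $V'\in\mathcal V(\mathfrak h')$.*

*Proof.* (A) Let $y_1,\dots,y_e$ be a basis of a complement to $\mathfrak h_\nu$. Choose $a_i\in\ker\nu$ with $\nu([a_i,y_j])=\delta_{ij}$. Filter the module (5.1) by the degree in the $y_j$. The $a_i$ commute and lower the filtration, and they induce the partial derivatives on
$$k[y_1,\dots,y_e]/(y_j^p)\otimes V'.$$
So their common kernel is $1\otimes V'$, and it meets every nonzero submodule. Hence $V$ is simple, and it determines $V'$ and $\chi$.

Conversely, a simple module with $\nu_V=\nu$ has a nonzero $\nu$-eigenspace for $\mathfrak i$. This eigenspace contains a simple $\mathfrak h'$-module $V'$, and the given module is a quotient of (5.1).

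Finally, $\dim\mathfrak h'=\dim\mathfrak h-e-\dim\mathfrak i+1$, and Lemma 1.1 gives
$$(\dim V)^2=p^{2e}(\dim V')^2\le p^{\dim\mathfrak h+e-\dim\mathfrak i}\le p^{\dim\mathfrak h-1}.$$
The two stated conditions say that both inequalities are equalities.

(H) If $\nu_V=\nu$, then $U(\mathfrak i)$ acts on $V$ through $\operatorname{End}F$, so $V=F\otimes V'$ for a vector space $V'$. The operators $y-Q(y)$ commute with $\operatorname{End}F$ and define an action of $\mathfrak h_\nu$ on $V'$. Submodules of $V$ correspond to submodules of $V'$. The last assertion follows from $\dim\mathfrak h=\dim\mathfrak h'+2d$. ∎

We now define the set $\mathcal D(\mathfrak h)$ of *reduction data* of a marked algebra by induction on the dimension. Each datum $\Delta$ comes with a subspace $\mathfrak r_\Delta\subset\mathfrak h$ and a linear function $\lambda_\Delta$ on it.

* If $\mathfrak h=kc$, there is one datum, with $\mathfrak r_\Delta=kc$ and $\lambda_\Delta(c)=1$.
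* If $\mathfrak h/kc$ is nonzero and semisimple, there are none.
* Otherwise a datum is a pair $\Delta=(\nu,\Delta')$, where $\nu$ is admissible and $\Delta'\in\mathcal D(\mathfrak h')$. The space $\mathfrak r_\Delta$ is the sum of $\mathfrak i$ and the preimage of $\mathfrak r_{\Delta'}$ in $\mathfrak h_\nu$. The function $\lambda_\Delta$ is the common extension of $\nu$ and the pullback of $\lambda_{\Delta'}$.

The definition involves no choices and does not refer to a $p$-map. Put
$$\Xi_\Delta=\{\xi\in\mathfrak h^*\mid\xi=\lambda_\Delta\text{ on }\mathfrak r_\Delta\}.$$
Let $\mathcal V_\Delta$ be the set of modules obtained from members of $\mathcal V_{\Delta'}$ by (5.1) or (5.2). For $\mathfrak h=kc$ it consists of the one-dimensional module on which $c$ acts as 1. Write $\mathfrak r_\Delta^\perp\subset\mathfrak h^*$ for the annihilator of $\mathfrak r_\Delta$.

**Theorem 5.3.** *For every marked algebra $\mathfrak h$,*
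$$\Xi(\mathfrak h)=\coprod_{\Delta\in\mathcal D(\mathfrak h)}\Xi_\Delta,\qquad\qquad \mathcal V(\mathfrak h)=\coprod_{\Delta\in\mathcal D(\mathfrak h)}\mathcal V_\Delta.$$
*The set $\Xi_\Delta$ is a coset of $\mathfrak r_\Delta^\perp$, and the $p$-character maps $\mathcal V_\Delta$ bijectively onto a coset of the same subspace.*

*Proof.* We use induction on $\dim\mathfrak h$. The case $\mathfrak h=kc$ is clear. If $\mathfrak h/kc$ is nonzero and semisimple, then $\Xi(\mathfrak h)$ and $\mathcal V(\mathfrak h)$ are empty by Theorem 4.3. In all other cases the two decompositions follow from Lemmas 5.1 and 5.2.

It remains to consider the $p$-characters for $\Delta=(\nu,\Delta')$. Since $\Xi_\Delta$ and $\Xi_{\Delta'}$ are nonempty, both $\mathfrak h$ and $\mathfrak h'$ have center $kc$. By induction, the $p$-characters $\chi'$ of the modules $V'\in\mathcal V_{\Delta'}$ run once through a coset of $\mathfrak r_{\Delta'}^\perp$.

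In case (A), the projection $\mathfrak h_\nu\to\mathfrak h'$ commutes with the $p$-maps modulo $kc$. So the $p$-character of $V'$ as an $\mathfrak h_\nu$-module is the pullback of $\chi'$ plus a function independent of $V'$. In (5.1) it is extended to $\mathfrak h$ arbitrarily.

In case (H), the operator $Q(y)^p-Q(y^{[p]})$ commutes with $\mathfrak v$ and so is a scalar on $F$. Hence the $p$-character of (5.2) on $\mathfrak h_\nu$ is $\chi'$ plus a fixed function. On $\mathfrak v$ it does not depend on $V'$, since $v^p$ acts as zero and $v^{[p]}\in kc$.

In both cases the $p$-characters run once through a coset of $\mathfrak r_\Delta^\perp$. ∎

**Corollary 5.4.** *For each $\Delta\in\mathcal D(\mathfrak h)$ there is a solvable $p$-subalgebra $\mathfrak p\subset\mathfrak h$ of dimension $\frac12(\dim\mathfrak h+1)$ with the following properties. It is isotropic for $\beta_\xi$ for every $\xi\in\Xi_\Delta$, and every $V\in\mathcal V_\Delta$ is induced from a one-dimensional $\mathfrak p$-module. In particular, every restricted symplectic form has a solvable Lagrangian $p$-subalgebra.*

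*Proof.* By induction we construct a solvable isotropic subalgebra of the stated dimension which has an eigenvector in each $V\in\mathcal V_\Delta$. Let $\mathfrak p'\subset\mathfrak h'$ be such a subalgebra for $\Delta'$. In case (A) take its preimage in $\mathfrak h_\nu$.

In case (H), $\mathfrak p'$ acts on the symplectic space $\mathfrak v$. The dimension of a simple module of a solvable Lie algebra is a power of $p$ [19, Ch. 5, §8], hence odd. So a simple submodule $\mathfrak w\subset\mathfrak v$ is isotropic. Passing to $\mathfrak w^\perp/\mathfrak w$ and repeating, we find a $\mathfrak p'$-stable Lagrangian subspace $\mathfrak l\subset\mathfrak v$. Put $\mathfrak p=\mathfrak p'+\mathfrak l$. The vectors of $F$ killed by $\mathfrak l$ form a line, which is stable under $Q(\mathfrak p')$. So $\mathfrak p$ has an eigenvector in $F\otimes V'$.

For $y,y'\in\mathfrak p$ we have $\xi([y^{[p]},y'])=\xi((\operatorname{ad}y)^py')=0$. As $\mathfrak p$ is maximal isotropic, it is a $p$-subalgebra. The eigenvector exhibits $V$ as a quotient of an induced module of dimension $p^{\dim\mathfrak h/\mathfrak p}$, and this number equals $\dim V$. ∎

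## 6. Twists and the classical Yang–Baxter equation

We return to a $p$-Lie algebra $\mathfrak g$. Let $\kappa$, $\mathfrak h$ and $X$ be as in Lemma 1.2. Each $\delta\in X$ defines the automorphism $y\mapsto y+\delta(y)c$ of $\mathfrak h$. These automorphisms induce the actions of $X$ on $\Xi(\mathfrak h)$ and $\mathcal V(\mathfrak h)$ described in section 1, and they permute the reduction data compatibly.

**Theorem 6.1.** *The symplectic forms in the class $\kappa$ and the isomorphism classes of central simple $\mathfrak g$-Galois algebras with class $\kappa$ are both partitioned into families indexed by $\mathcal D(\mathfrak h)/X$. Each of the two families attached to $\Delta$ is parametrized by an affine space of dimension*
$$\dim\mathfrak r_\Delta^\perp-\dim(X\cap\mathfrak r_\Delta^\perp).$$

*Proof.* The partitions come from Lemma 1.2 and Theorem 5.3. The stabilizer of $\Delta$ in $X$ is the stabilizer of $\Xi_\Delta$, namely $X_\Delta=X\cap\mathfrak r_\Delta^\perp$. So the two families are $\Xi_\Delta/X_\Delta$ and $\mathcal V_\Delta/X_\Delta$. The first is an affine space of the stated dimension.

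Use the values $\chi(y)^p$ of the $p$-character as coordinates on $\mathcal V_\Delta$. By Theorem 5.3 they identify $\mathcal V_\Delta$ with an affine space of dimension $\dim\mathfrak r_\Delta^\perp$. An element $\delta\in X_\Delta$ acts by the translation
$$\chi(y)^p\longmapsto\chi(y)^p+\delta(y)^p-\delta(y^{[p]}).$$
This defines a homomorphism of algebraic groups with finite kernel from $X_\Delta$ to the group of translations. The quotient of a vector group by a closed subgroup is again a vector group, which completes the proof. ∎

By Gelaki's theorem [8, §6], the gauge classes of twists for the group algebra of a finite group scheme $G$ correspond to the $G(k)$-conjugacy classes of pairs consisting of a closed subgroup scheme and a nondegenerate cohomology class on it. In height one the group $G(k)$ is trivial. So the gauge classes of twists of $U_0(\mathfrak g)$ correspond bijectively to the pairs $(\mathfrak f,A)$, where $\mathfrak f\subset\mathfrak g$ is a $p$-subalgebra and $A$ is a central simple $\mathfrak f$-Galois algebra up to isomorphism. We call $\mathfrak f$ the *support* of the twist. The resulting triangular structure has rank $p^{\dim\mathfrak f}$ [16, Prop. 2.3].

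On the classical side, the support of $r\in\Lambda^2\mathfrak g$ is the smallest subspace $\mathfrak f$ with $r\in\Lambda^2\mathfrak f$. The element $r$ solves the classical Yang–Baxter equation exactly when $\mathfrak f$ is a subalgebra and $r^{-1}$ is a cocycle on $\mathfrak f$. We call the solution *restricted* if $\mathfrak f$ is a $p$-subalgebra and $r^{-1}$ is restricted. Applying Theorem 6.1 to all $\mathfrak f$ and all classes $\kappa$, and using Theorem 4.3, we obtain the classification.

**Theorem 6.2.** *Let $\mathfrak g$ be a finite dimensional $p$-Lie algebra over an algebraically closed field of characteristic $p>3$.*

(i) *The gauge classes of twists of $U_0(\mathfrak g)$ and the restricted skew solutions of the classical Yang–Baxter equation in $\mathfrak g$ are partitioned into canonically corresponding families. Corresponding families have the same support and the same cohomology class, and they are affine spaces of equal dimension.*

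(ii) *The Galois algebra attached to a twist is $\operatorname{End}V$, where $V$ is obtained from a one-dimensional module by a finite sequence of the operations (5.1) and (5.2).*

(iii) *$U_0(\mathfrak g)$ has a twist whose triangular structure is of maximal rank if and only if $\mathfrak g$ has a restricted symplectic form. This never happens for a nonzero semisimple $\mathfrak g$.*

**Remarks.** Choosing coordinates in each family gives a bijection between twists and restricted solutions. Only the correspondence between the families is claimed to be canonical.

If $U_\chi(\mathfrak g)$ is simple, it is a central simple Galois algebra [16, Prop. 6.1] with class $\kappa=0$. Then $\mathfrak g$ is Frobenius by Theorem 6.1, and the simple $U_\chi(\mathfrak g)$-module is induced from a one-dimensional one by Corollary 5.4.

A noncommutative simple finite group scheme is either constant, or has height one and a semisimple Lie algebra. By [9] and Theorem 4.3, no such group scheme is of central type when $p>3$.

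**Example 1.** Let $\mathfrak b$ have the basis $e_0,e_1$ with $[e_0,e_1]=e_1$. Every cocycle on $\mathfrak b$ is a coboundary, so $\mathfrak h=\mathfrak b\oplus kc$. We are in case (A) with $\mathfrak i=ke_1+kc$, and $\nu$ is admissible when $\nu(e_1)\ne0$. Here $\mathfrak h'=kc$, $\mathfrak r_\Delta=\mathfrak i$ and $\mathfrak r_\Delta^\perp=X$, so each family is a point. The central simple $\mathfrak b$-Galois algebras are thus parametrized by $k^\times$. They are the algebras of [16, §6, Example 1].

The only nonzero subalgebras of $\mathfrak{sl}_2$ of even dimension are its Borel subalgebras. Hence the nontrivial twists of $U_0(\mathfrak{sl}_2)$ are classified by a Borel subalgebra $\mathfrak b$ together with a nonzero element of $\Lambda^2\mathfrak b$.

**Example 2.** Theorem 4.3 fails without the $p$-structure. Consider the simple Block algebra with basis $e_a$, where $0\ne a\in\mathbb F_p^2$, and multiplication
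$$[e_a,e_b]=\det(a,b)\,e_{a+b}.$$
For an injective additive map $\ell:\mathbb F_p^2\to k$, the formula
$$\beta(e_a,e_b)=\ell(a)\,\delta_{a+b,0}$$
defines a nondegenerate 2-cocycle. It comes from a nonsingular derivation of the kind studied in [3]. Restrictedness enters our proof in Theorem 3.2, where a toral element of $L_p$ has to be found inside the given algebra.
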